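\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Boundary representations by lexicographic maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the Davidson--Kennedy theorem that every operator
system is completely normed by its boundary representations. Well-order the
products $w$ of elements of the system, shorter products first, and choose a
pure state $\omega$ that maximizes the numbers $\omega(w^*w)$
lexicographically. Its GNS representation is a boundary representation, by the
theorems of Stinespring and Pythagoras. No separability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

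Let $S$ be an \emph{operator system}, that is, a unital self-adjoint subspace of
a unital C*-algebra, and let $A=\ca(S)$. Representations are unital
$*$-representations, ``u.c.p.'' means unital completely positive, and $\pi_n$
denotes a map $\pi$ applied entrywise to $n\times n$ matrices. A representation
$\pi\colon A\to B(H)$ has the \emph{unique extension property} if it is the only
u.c.p.\ map $A\to B(H)$ extending $\pi|_S$. If it is also irreducible, it is a
\emph{boundary representation}.

We give a new proof of the following result
\cite[Theorems 3.1 and 3.4, Corollary 3.5]{DK15}.

\begin{thm}[Davidson--Kennedy]\label{T:main}
Let $S$ be an operator system and let $A=\ca(S)$.
\begin{enumerate}
\item[(a)] For every $n\ge1$ and $x\in M_n(S)$ there is a boundary
representation $\pi$ with $\|\pi_n(x)\|=\|x\|$.
\item[(b)] Let $\Pi$ be the direct sum of the boundary representations, one from
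each unitary equivalence class. Then $\Pi|_S$ is completely isometric, and
$\Pi(A)$ is the C*-envelope of $S$: for every unital complete isometry
$j\colon S\to D=\ca(j(S))$ there is a surjective $*$-homomorphism
$\Theta\colon D\to\Pi(A)$ with $\Theta\circ j=\Pi|_S$.
\end{enumerate}
The same holds with a unital operator algebra in place of $S$.
\end{thm}

The same argument gives their dilation theorem \cite[Theorem 2.4]{DK15}, although
we do not need it for Theorem~\ref{T:main}. A u.c.p.\ map $\varphi$ is
\emph{pure} if, whenever it is a sum of two completely positive maps, both are
scalar multiples of $\varphi$.

\begin{thm}[Davidson--Kennedy]\label{T:pure}
Every pure u.c.p.\ map $\varphi\colon S\to B(H_0)$ is a compression of $\pi|_S$
for some boundary representation $\pi$.
\end{thm}

\subsection*{Earlier proofs}
Arveson posed the problem in \cite{Arv69}. Hamana \cite{Ham} constructed the
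C*-envelope without boundary representations. Dritschel and McCullough
\cite{DM}, building on Agler \cite{Agler}, used maximal dilations to produce
enough representations with the unique extension property, but these need not be
irreducible. For separable $S$, Arveson \cite{Arv08} obtained irreducible ones by
disintegration, and Kleski \cite{Kleski} showed that the norm is attained.

Davidson and Kennedy \cite{DK15} settled the general case. Their main lemma
dilates a pure map by one dimension so that it stays pure and becomes maximal at
one pair $(s,\xi)$. They iterate this transfinitely, repeat the whole iteration
countably often, and apply the equivalence of maximality with the unique
extension property. A separate argument shows that there are enough pure maps.
It uses either matrix convexity \cite{Far00,Far04,WW} or, following Kleski, pure
states of $M_n(S)$.

They returned to the theorem in their noncommutative Choquet theory
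\cite[Theorem 6.2.2]{DK25}. That theory also yields a proof which they describe as
different and simpler \cite[\S3]{survey}. It is based on the \emph{dilation order}
on u.c.p.\ maps of the maximal C*-algebra of $S$. The surrounding theory shows
that convex noncommutative functions separate such maps, that they induce the
dilation order, and that maximality in this order corresponds to the unique
extension property. See \cite[\S\S2--3]{survey} and \cite[\S3]{CS} for accounts.

\subsection*{What is new}
The theorems are known, and our contribution is the proof. Its one new ingredient
is Lemma~\ref{L:key}: \emph{a nontrivial dilation of a cyclic representation
strictly increases the family $(\|\pi(w)\xi\|)_w$ in the lexicographic order},
where $w$ runs over the products of elements of $S$. Since
$\|\pi(w)\xi\|^2$ is an affine function of the state given by $\xi$, the
lexicographic maximum is attained at a pure state. This gives irreducibility, the
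unique extension property and the norm all at once.

No chain of dilations is built, so there is no need to preserve purity under
dilation, which was the main difficulty in \cite{DK15}. The proof of
Theorem~\ref{T:main} uses no pure or maximal maps on $S$, no matrix convexity, no
noncommutative functions and no measure theory. The only transfinite construction
left is a decreasing family of compact sets.

Part (a) is proved in Section~\ref{S:proof} from the Krein--Milman theorem, the
basic facts on states and the GNS construction, and Stinespring's theorem. We use
the last in this form: every u.c.p.\ map $\psi\colon A\to B(H)$ equals
$P_H\sigma(\cdot)|_H$ for a representation $\sigma$ of $A$ on some $K\supseteq H$.
Section~\ref{S:env} contains the standard deduction of the rest of
Theorem~\ref{T:main}, and Section~\ref{S:pure} proves Theorem~\ref{T:pure}. These
two sections also use Arveson's extension theorem, which says that a u.c.p.\ map
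from an operator system into $B(H)$ has a u.c.p.\ extension to the ambient
C*-algebra. All the facts on completely positive maps that we use are in
\cite{Paulsen}.

Several ideas are borrowed. Detecting a nontrivial dilation by the growth of
$\|\pi(s)\xi\|$ for $s\in S$ comes from \cite{DM,Arv08}. Comparing the vector
states of a representation and of its dilation is the idea behind the dilation
order \cite{DK25}. Working with states at the $n$th matrix level is Kleski's
suggestion \cite[\S3]{DK15}. Finding extreme points by successive maximization is
classical.

\section{Proof of Theorem \ref{T:main}(a)}\label{S:proof}

For real families indexed by a well-ordered set, $(p_w)$ is
\emph{lexicographically larger} than $(q_w)$ if they differ and $p_w>q_w$ at the
first index where they differ.

\begin{lem}\label{L:lex}
Let $C$ be a nonempty compact convex set in a Hausdorff locally convex space, and
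let $(f_w)$ be a well-ordered family of continuous real affine functions on $C$.
Then $c\mapsto(f_w(c))_w$ attains a lexicographic maximum at an extreme point of
$C$.
\end{lem}

\begin{proof}
Recursively, let $C_w$ be the set of maximizers of $f_w$ on
$C\cap\bigcap_{v<w}C_v$. By compactness and induction, the $C_w$ form a decreasing
family of nonempty closed faces of $C$. Their intersection is a nonempty closed
face, so by the Krein--Milman theorem it contains an extreme point $c$ of $C$.
If $c'\in C$ and $f_v(c')=f_v(c)$ for all $v<w$, then by induction $c'\in C_v$ for
all $v<w$. Hence $f_w(c')\le f_w(c)$.
\end{proof}

Let $W\subseteq A$ be the set of \emph{words}, that is, products
$s_1\cdots s_k$ with $k\ge1$ and $s_i\in S$. The span of $W$ is dense in $A$. The
\emph{length} of a word is the least possible $k$. Well-order the words of each
length arbitrarily, and put shorter words before longer ones. Any prescribed
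element of $S$ can be made the first word, and
\begin{equation}\label{E:order}
\text{every word $w$ equals $sv$, where $s\in S$ and either $v=1$ or $v<w$.}
\end{equation}

\begin{lem}\label{L:key}
Let $\pi$ and $\sigma$ be representations of $A$ on Hilbert spaces $H$ and
$K\supseteq H$, with $\pi(s)=P_H\sigma(s)|_H$ for all $s\in S$. Let $\xi\in H$ be
cyclic for $\pi$. Then either $\sigma(a)|_H=\pi(a)$ for all $a\in A$, or
$(\|\sigma(w)\xi\|^2)_{w\in W}$ is lexicographically larger than
$(\|\pi(w)\xi\|^2)_{w\in W}$.
\end{lem}

\begin{proof}
Suppose that $\sigma(w)\xi=\pi(w)\xi$ for every word $w$. Then the same holds for
every element of $A$, so
\[
 \sigma(a)\pi(b)\xi=\sigma(ab)\xi=\pi(a)\pi(b)\xi\qquad(a,b\in A).
\]
Since $\xi$ is cyclic, $\sigma(a)|_H=\pi(a)$.

Otherwise, let $w$ be the first word with $\sigma(w)\xi\ne\pi(w)\xi$, and write
$w=sv$ as in \eqref{E:order}. Then $\sigma(v)\xi=\pi(v)\xi\in H$, so
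\[
 P_H\sigma(w)\xi=P_H\sigma(s)\pi(v)\xi=\pi(s)\pi(v)\xi=\pi(w)\xi .
\]
Thus $\sigma(w)\xi$ differs from its orthogonal projection $\pi(w)\xi$, and so it
has strictly larger norm. At all earlier words the norms agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
The operator system $M_n(S)$ generates $M_n(A)$. Order its words as above, with
$x$ first. By Lemma~\ref{L:lex}, some pure state $\omega$ of $M_n(A)$ maximizes
$(\omega(w^*w))_w$ lexicographically among all states. In particular,
$\omega(x^*x)=\|x\|^2$.

Like every representation of $M_n(A)$, the GNS representation of $\omega$ is, up
to unitary equivalence, of the form $\pi_n$ for a representation
$\pi\colon A\to B(H)$. Since $\omega$ is pure, $\pi_n$ is irreducible, and hence so
is $\pi$. The cyclic unit vector $\xi\in H^n$ satisfies
$\|\pi_n(w)\xi\|^2=\omega(w^*w)$. Taking $w=x$ gives $\|\pi_n(x)\|=\|x\|$.

Let $\psi\colon A\to B(H)$ be a u.c.p.\ extension of $\pi|_S$, and write
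$\psi=P_H\sigma(\cdot)|_H$ by Stinespring's theorem. Then Lemma~\ref{L:key}, for
the system $M_n(S)$, applies to $\pi_n$, $\sigma_n$ and $\xi$. Its second
alternative contradicts the choice of $\omega$, because
$\ip{\sigma_n(\cdot)\xi,\xi}$ is a state of $M_n(A)$. Hence
$\sigma_n(\cdot)|_{H^n}=\pi_n$, and so $\psi=\pi$.
\end{proof}

\section{The C*-envelope and operator algebras}\label{S:env}

The rest of Theorem~\ref{T:main} follows from (a) in the usual way
\cite{Arv69,DM}. We include the argument for completeness. It does not assume that
the C*-envelope exists.

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
Every irreducible representation is equivalent to the GNS representation of a
state, so the equivalence classes form a set and $\Pi$ is defined. By (a),
$\Pi|_S$ is completely isometric.

Let $j\colon S\to D=\ca(j(S))$ be a unital complete isometry. Unital complete
contractions on operator systems are u.c.p., so $j(S)$ is an operator system and
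both $j$ and $j^{-1}$ are u.c.p. Fix a boundary representation
$\pi\colon A\to B(H)$. Extend $\pi\circ j^{-1}$ to a u.c.p.\ map
$\theta_\pi\colon D\to B(H)$, and write $\theta_\pi=P_H\rho(\cdot)|_H$ for a
representation $\rho$ of $D$ on $K\supseteq H$. Then extend $\rho\circ j$ to a
u.c.p.\ map $\Psi\colon A\to B(K)$.

The compression of $\Psi$ to $H$ extends $\pi|_S$, so it equals $\pi$. For
$s\in S$ and $h\in H$, the Schwarz inequality $\Psi(s)^*\Psi(s)\le\Psi(s^*s)$
gives
\[
 \|\rho(j(s))h\|^2\le\ip{\Psi(s^*s)h,h}=\|\pi(s)h\|^2=\|P_H\rho(j(s))h\|^2 .
\]
So $H$ is invariant under the self-adjoint set $\rho(j(S))$, and hence under
$\rho(D)$. Therefore $\theta_\pi$ is a $*$-homomorphism. The direct sum
$\Theta=\bigoplus_\pi\theta_\pi$ satisfies $\Theta\circ j=\Pi|_S$, and its range
is $\ca(\Pi(S))=\Pi(A)$.
\end{proof}

For a unital operator algebra $\mathcal A$, put
$S=\overline{\mathcal A+\mathcal A^*}$. Two u.c.p.\ maps agree on $\mathcal A$ if
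and only if they agree on $S$, so $\mathcal A$ and $S$ have the same boundary
representations. A unital complete isometry $j$ on $\mathcal A$ extends to one on
$S$ by $a+b^*\mapsto j(a)+j(b)^*$ \cite[Chapter 3]{Paulsen}. Thus (a) and (b) for
$S$ give (a) and (b) for $\mathcal A$. This completes the proof of
Theorem~\ref{T:main}.

\section{Dilating a prescribed pure map}\label{S:pure}

\begin{proof}[Proof of Theorem \ref{T:pure}]
Let $C$ be the set of u.c.p.\ maps $A\to B(H_0)$ that extend $\varphi$. It is
nonempty, convex, and compact in the point-weak$^*$ topology. Fix a unit vector
$\xi\in H_0$. By Lemma~\ref{L:lex}, some extreme point $\Phi$ of $C$ maximizes
$(\ip{\Phi(w^*w)\xi,\xi})_{w\in W}$ lexicographically over $C$. Write
$\Phi=P_{H_0}\pi(\cdot)|_{H_0}$, where $\pi$ is a representation on
$H\supseteq H_0$ and $\pi(A)H_0$ has dense span in $H$.

We first show that $\pi$ is irreducible, by an argument from \cite{Arv69}. Suppose
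that $E\ne0,I$ is a projection commuting with $\pi(A)$, and put
$\Phi_E=P_{H_0}E\pi(\cdot)|_{H_0}$. Both $\Phi_E$ and $\Phi-\Phi_E$ are completely
positive, so purity gives $\Phi_E|_S=t\varphi$ for a scalar $t$. In particular,
$P_{H_0}E|_{H_0}=tI$. Since $\pi(A)H_0$ has dense span, neither $E$ nor $I-E$
vanishes on $H_0$, so $0<t<1$. Now $\Phi_E/t$ and $(\Phi-\Phi_E)/(1-t)$ lie in
$C$, and extremality gives $\Phi_E=t\Phi$. Hence
\[
 \ip{(E-tI)\pi(a)h,\pi(b)k}=\ip{(\Phi_E-t\Phi)(b^*a)h,k}=0
\]
for all $a,b\in A$ and $h,k\in H_0$. So $E=tI$, which is impossible for a
projection. Thus $\pi$ is irreducible, and in particular $\xi$ is cyclic for
$\pi$.

Let $\psi=P_H\sigma(\cdot)|_H$ be a u.c.p.\ extension of $\pi|_S$, written in
Stinespring form. The compression $\Phi'$ of $\sigma$ to $H_0$ lies in $C$, and
\[
 \ip{\Phi'(w^*w)\xi,\xi}=\|\sigma(w)\xi\|^2,\qquad
 \ip{\Phi(w^*w)\xi,\xi}=\|\pi(w)\xi\|^2 .
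\]
The choice of $\Phi$ excludes the second alternative of Lemma~\ref{L:key}, so
$\psi=\pi$.
\end{proof}

\section{Remarks}

\begin{rem}[Why the order is lexicographic]
An individual norm $\|\pi(w)\xi\|$ can decrease under dilation. Take
$S=\operatorname{span}\{1,t\}\subseteq C[-1,1]$, and let $\pi$ be evaluation at
$0$. Let $\sigma$ be the direct sum of the evaluations at $\pm1$, with
$\xi=(1,1)/\sqrt2$ and $H=\mathbb C\xi$. At the word $(1-t)(1+t)$ the norm falls
from $1$ to $0$, while at the shorter word $t$ it rises from $0$ to $1$.
Lemma~\ref{L:key} says that the \emph{first} change is always an increase.

Some selection among pure states is also unavoidable. Davidson and Hartz
\cite{DH} showed that a pure extension of a pure state of $S$ need not give a
boundary representation, even when $A$ is the C*-envelope.
\end{rem}

\begin{rem}[The maximizing state is unique]
Let $s_1,\dots,s_k\in S$. For $z\in\mathbb T^k$, consider the word
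$w(z)=(1+z_1s_1)\cdots(1+z_ks_k)$. The Fourier coefficient of $z_1\cdots z_k$ in
$\omega(w(z)^*w(z))$ is $\omega(s_1\cdots s_k)$. So the numbers $\omega(w^*w)$
determine the state $\omega$. Each ordering of the words as in
Section~\ref{S:proof} therefore singles out exactly one state. This state is
pure, and its GNS representation is a boundary representation.
\end{rem}

\begin{rem}[The separable case]
Lemma~\ref{L:key} uses only \eqref{E:order} and the density of the span of $W$. If
$s_1,s_2,\dots$ span a dense subspace of $S$, it suffices to use the products
$s_{i_1}\cdots s_{i_k}$, listed in order of increasing $i_1+\dots+i_k$. They form
a sequence, so the recursion in Lemma~\ref{L:lex} is an ordinary induction.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, \emph{An abstract approach to model theory}, in Surveys
of some recent results in operator theory, Vol.~II, Longman, Harlow, 1988, 1--23.

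\bibitem{Arv69} W. Arveson, \emph{Subalgebras of C*-algebras}, Acta Math.
\textbf{123} (1969), 141--224.

\bibitem{Arv08} W. Arveson, \emph{The noncommutative Choquet boundary}, J. Amer.
Math. Soc. \textbf{21} (2008), 1065--1084.

\bibitem{CS} R. Clou\^atre and H. Saikia, \emph{A boundary projection for the
dilation order}, arXiv:2310.17601.

\bibitem{DH} K. R. Davidson and M. Hartz, \emph{On boundary representations},
arXiv:2308.04919.

\bibitem{DK15} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of an
operator system}, Duke Math. J. \textbf{164} (2015), 2989--3004;
arXiv:1303.3252. Theorem numbers refer to the preprint.

\bibitem{DK25} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet
theory}, Mem. Amer. Math. Soc. (2025); arXiv:1905.08436.

\bibitem{survey} K. R. Davidson and M. Kennedy, \emph{Noncommutative Choquet
theory: a survey}, arXiv:2412.09455.

\bibitem{DM} M. Dritschel and S. McCullough, \emph{Boundary representations for
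families of representations of operator algebras and spaces}, J. Operator Theory
\textbf{53} (2005), 159--167.

\bibitem{Far00} D. Farenick, \emph{Extremal matrix states on operator systems},
J. London Math. Soc. \textbf{61} (2000), 885--892.

\bibitem{Far04} D. Farenick, \emph{Pure matrix states on operator systems},
Linear Algebra Appl. \textbf{393} (2004), 149--173.

\bibitem{Ham} M. Hamana, \emph{Injective envelopes of operator systems}, Publ.
Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{Kleski} C. Kleski, \emph{Boundary representations and pure completely
positive maps}, J. Operator Theory \textbf{71} (2014), 45--62.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator
algebras}, Cambridge Studies in Advanced Mathematics \textbf{78}, Cambridge
University Press, 2002.

\bibitem{WW} C. Webster and S. Winkler, \emph{The Krein--Milman theorem in
operator convexity}, Trans. Amer. Math. Soc. \textbf{351} (1999), 307--322.

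\end{thebibliography}
\end{document}
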